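# Reducing Probabilistic Streams to Deterministic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract**

McGregor and Muthukrishnan asked which aggregates can be estimated on probabilistic streams by reduction to ordinary streams, and suspected that the additive case has a simple answer. We show that it does. If a bounded, order-invariant aggregate can be approximated deterministically, for every $\epsilon$, in space polynomial in $1/\epsilon$ and the logarithms of the input parameters, then so can its expectation on a probabilistic stream. For relative error we identify a single obstruction, which is the only one when items are distributions over batches of elements.

Both results come from a general theorem about data streams. For approximation schemes for order-invariant functions, deterministic streaming space is polynomially equivalent to two-party one-way communication. Consequently, every such streaming algorithm can be replaced by a fully mergeable summary that stores only a few weighted input items. For streams without deletions, a general simulation by mergeable summaries was previously known only for algorithms that compute some order-invariant function exactly.

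## 1 Introduction

In a probabilistic stream each item is a probability distribution, and the goal is to estimate the expected value of an aggregate over the ordinary streams that the items generate. The model is due to Jayram, Kale and Vee [12]. Algorithms for the average, the median, distinct elements and frequency moments appear in [9, 13, 18], each designed for its own aggregate. McGregor and Muthukrishnan [18] closed their paper by asking for a characterization of the problems that reduce to ordinary streams, deterministically or with randomness, without much loss in space or accuracy.

With randomness and additive error there is an easy reduction: sample a few ordinary streams and average the answers. It is much less clear what a deterministic algorithm can do. It cannot store a distribution over the states of an ordinary algorithm, and if it simplifies that distribution after every item, the errors add up over the whole stream.

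The same difficulty separates streaming from two-party communication. A two-party protocol compresses the data once, whereas a streaming algorithm must compress again and again. Merge-and-reduce [3, 6] overcomes this when the error in a block is proportional to the block's share of the answer, but a general aggregate has no such structure. We show that order-invariance alone is enough to control the accumulated error.

### 1.1 The Model and the Problems

An ordinary stream consists of at most $m$ elements of a universe $U$ of size $n$, which may include a null symbol $\bot$. An aggregate $F$ is *order-invariant* if it depends only on the multiset of elements. We require $F$ to be defined on all multisets of size at most $m$, and we write $+$ for multiset union. Throughout, $L=\lfloor\log_2 m\rfloor+1$.

**Definition 1** (Probabilistic Stream). *A probabilistic stream lists the distributions of at most $m$ independent $U$-valued random variables $X_1,X_2,\dots$. In a batch stream, each $X_i$ is instead a random multiset of a fixed size $k_i\ge1$, where $\sum_i k_i\le m$. In both cases we want to estimate $\bar F=E[F(\sum_i X_i)]$.*

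The following setting covers all of these streams.

**Definition 2.** *Let $M$ be a commutative monoid with an additive size function $|\cdot|:M\to\{0,1,2,\dots\}$ that vanishes only at $0$. Let $F$ map the elements of size at most $m$ into a metric space. A stream is a sequence of nonzero elements of total size at most $m$, and the task is to approximate $F$ of their sum.*

For ordinary streams, $M$ consists of multisets. For probabilistic and batch streams, it consists of distributions over multisets of a common size, with convolution as addition. Relative error for $F$ is treated as additive error for $\ln F$.

A *mergeable summary* [1] can be built for a single item, and any two summaries can be combined into one. Its space and error bounds must hold for every order of merges, so it is in particular a streaming algorithm. A randomized summary is *private-coin* if its construction, merges and query use fresh randomness, with no shared seed.

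Space means the memory retained between items; Section 3 also accounts for working space. A family of algorithms or protocols is *efficient* if, for every $\epsilon\in(0,1)$, it achieves error $\epsilon$ with $\mathrm{poly}(1/\epsilon,\log n,L)$ bits.

**Definition 3.** *For $|x|=|x'|\le m$, let*
$$d(x,x')=\sup_{y:\ |x|+|y|\le m}\operatorname{dist}\big(F(x+y),F(x'+y)\big).$$
*We call $y$ a context. An $(h,\epsilon)$-coloring for $d$ colors the elements of size at most $m$ with $2^h$ colors, so that elements of the same color have equal size and are at distance at most $\epsilon$. Let $H_F(\epsilon)$ be the least integer $h\ge1$ for which such a coloring exists.*

This quantity measures one-way communication when Alice holds $x$ and Bob holds $y$. Sending the color of $x$ gives a protocol with error $\epsilon$. Conversely, given a deterministic protocol or streaming algorithm with $s$ bits and error $\epsilon$, we can color $x$ by its size and Alice's message, so
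$$H_F(2\epsilon)\le s+L. \tag{1}$$

**Related Models:** Feldman, Muthukrishnan, Sidiropoulos, Stein and Svitkina [10] proved that a deterministic streaming algorithm computing an order-invariant function *exactly* can be made mergeable. Their result covers approximations obtained by post-processing such an exact computation, and they showed that it fails for promise problems and for general relations. Ganguly [11] and Li, Nguyen and Woodruff [17] handle approximations, but they need the algorithm to accept extremely long streams of insertions and deletions. Kallaugher and Price [14] showed that such an assumption is necessary for conversion to linear sketches. We use neither deletions nor streams longer than $m$.

### 1.2 Our Results

- **Two parties suffice** (Theorem 1). For all $\epsilon$ and $\delta$, every $F$ has a deterministic mergeable summary with $O(L^2H_F(\delta))$ bits and error $O(L^2\epsilon+LH_F(\epsilon)\delta)$. Hence efficient deterministic one-way protocols, streaming algorithms and mergeable summaries exist for exactly the same functions. The factor $H_F(\epsilon)$ cannot be removed (Theorem 4).

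- **Additive error** (Theorem 2). For order-invariant $F$ with values in $[0,1]$, the expectation $\bar F$ has an efficient deterministic algorithm if and only if $F$ does. Efficient private-coin mergeable summaries can also be derandomized.

- **Relative error** (Theorem 3). For $F$ with values in $[1,W]$, where $\log W$ is polylogarithmic, the answer on batch streams is governed by a number $\Delta(F)$. This is the size of the largest dominant diagonal in the matrix $F(x+y)$.

The table shows when an efficient algorithm for $F$ yields one for $\bar F$ on batch streams. The positive results include probabilistic streams as a special case.

| | Additive error | Relative error |
|---|---|---|
| Deterministic | Always | If and only if $\Delta(F)$ is polylogarithmic |
| Randomized | Always, by sampling | Only if $\Delta(F)$ is polylogarithmic; converse open |

## 2 From Two Parties to Streams

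In this section we work in the setting of Definition 2 and write $H=H_F$. The values of $H$ that we use are assumed finite.

The plan is to replace blocks of the stream by nearby elements. There may be about $m$ replacements, so the triangle inequality gives a useless bound. The main idea is to sparsify *the list of replacements itself*. This happens only in the analysis, and shows that all the replacements together have nearly the same effect as a few heavily weighted ones.

### 2.1 Errors do not accumulate

Call a pseudometric $\rho$ on pairs of elements of equal size *contractive* if $\rho(x+z,x'+z)\le\rho(x,x')$ whenever $|x|+|z|\le m$. By the triangle inequality, it then satisfies
$$\rho(x+z,x'+z')\le\rho(x,x')+\rho(z,z').$$
The distance $d$ is contractive. Colorings for $\rho$ are defined as in Definition 3. The first lemma uses the pigeonhole argument from Beck's partial coloring method [5].

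**Lemma 1.** *Let $\rho$ be contractive with an $(h,\epsilon)$-coloring, $h\ge1$. Let $z_1,\dots,z_t$ have total size at most $m$, where $t>6h$. Then there are $u_j\in\{0,1,2\}$, at most $7t/8$ of them nonzero, such that $\sum_j u_jz_j$ has the same size as $\sum_j z_j$ and is within distance $\epsilon$ of it.*

*Proof.* Give each $J\subseteq[t]$ the color of $z_J=\sum_{j\in J}z_j$. Some color is shared by at least $2^{t-h}>2^{5t/6}$ sets. Fix one of them, $J$. The binary entropy of $1/4$ is less than $0.82$, so at most $2^{0.82t}$ sets differ from $J$ in fewer than $t/4$ places. Hence some $J'$ of the same color differs from $J$ in at least $t/4$ places.

After swapping names if necessary, $|J\setminus J'|\ge t/8$. Put $u_j=1-\mathbf 1[j\in J]+\mathbf 1[j\in J']$. Then
$$\sum_j z_j=z_J+z_{[t]\setminus J}\qquad\text{and}\qquad\sum_j u_jz_j=z_{J'}+z_{[t]\setminus J},$$
and the claim follows from contractivity. □

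**Lemma 2.** *Let $\rho$ be as in Lemma 1, and let $z_1,\dots,z_t$ be nonzero elements of total size at most $m$. Then there are weights $w_j\in\{0,1,2,4,8,\dots\}$, at most $6h$ of them nonzero, such that $\sum_j w_jz_j$ has the same size as $\sum_j z_j$ and is within distance $6L\epsilon$ of it.*

*Proof.* Start with all weights equal to $1$. While more than $6h$ weights are nonzero, apply Lemma 1 to the nonzero terms $w_jz_j$ and multiply $w_j$ by $u_j$. Since $t\le m$, there are at most $\log_{8/7}m\le6L$ rounds. Each moves the sum by at most $\epsilon$. □

To exploit these weights we need replacements that stay accurate when repeated. Define
$$d^*(x,x')=\max\{d(2^kx,2^kx'):\ 0\le k<L,\ 2^k|x|\le m\}.$$
This is a contractive pseudometric. It has an $(LH(\delta),\delta)$-coloring, obtained by listing the colors of $x,2x,4x,\dots$ in an $(H(\delta),\delta)$-coloring for $d$.

**Lemma 3.** *Let $x_j,x_j'$, for $j\in[t]$, be nonzero elements with $|x_j|=|x_j'|$, $\sum_j|x_j|\le m$ and $d^*(x_j,x_j')\le\delta$. Then for every $\epsilon$,*
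$$d\Big(\sum_j x_j,\sum_j x_j'\Big)\le 12\big(L\epsilon+H(\epsilon)\delta\big).$$

*Proof.* Consider the monoid of pairs $(x,x')$ with $|x|=|x'|$, and give a pair the size $|x|$. The pseudometric
$$\rho\big((x,x'),(z,z')\big)=\max\{d(x,z),d(x',z')\}$$
is contractive and has a $(2H(\epsilon),\epsilon)$-coloring. Apply Lemma 2 to the pairs $(x_j,x_j')$. We obtain weights $w_j$, at most $12H(\epsilon)$ of them nonzero, such that
$$d\Big(\sum_j x_j,\sum_j w_jx_j\Big)\le6L\epsilon\qquad\text{and}\qquad d\Big(\sum_j x_j',\sum_j w_jx_j'\Big)\le6L\epsilon .$$
Each nonzero $w_j$ is a power of two, and $w_j|x_j|\le m$ because the total size is preserved. Thus $d(w_jx_j,w_jx_j')\le\delta$. Summing over the nonzero weights gives
$$d\Big(\sum_j w_jx_j,\sum_j w_jx_j'\Big)\le12H(\epsilon)\delta .$$
The triangle inequality completes the proof. □

### 2.2 The summary

With Lemma 3 in hand, the merge-and-reduce scheme works for every $F$.

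**Theorem 1.** *For all $\epsilon,\delta\ge0$, the function $F$ has*

1. *a deterministic mergeable summary with $L^2H(\delta)+L$ bits and error at most $12L(L\epsilon+H(\epsilon)\delta)$;*
2. *a deterministic mergeable summary that stores at most $6L^2H(\delta)$ weighted input items and has error at most $12L(L\epsilon+6H(\epsilon)\delta)$.*

*Proof.* Fix an $(LH(\delta),\delta)$-coloring for $d^*$, and a representative of each color. Let $R(x)$ be the representative of the color of $x$. A summary consists of blocks of distinct levels. A block of level $\ell$ stands for $2^\ell$ items and holds an element of $M$, called its value.

1. An item $a$ becomes a block of level $0$ with value $R(a)$.
2. To merge two summaries, pool their blocks. While two blocks have the same level $\ell$, with values $v$ and $v'$, replace them by a block of level $\ell+1$ with value $R(v+v')$.
3. To answer a query, apply $F$ to the sum of the values.

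All levels lie in $\{0,\dots,L-1\}$. We use $L$ bits to record the occupied levels and store one color per block, which gives the space bound.

For the error, fix any history of merges. Let $v_{-1}$ be the sum of the items. Let $v_\ell$ be the sum of the values of all level-$\ell$ blocks ever created, plus the values of the blocks of lower level that survive to the end. Each block is merged at most once. So $v_\ell$ is obtained from $v_{\ell-1}$ by replacing disjoint summands $x_j$ with $R(x_j)$ and leaving the rest unchanged. By Lemma 3 and contractivity,
$$d(v_{\ell-1},v_\ell)\le12(L\epsilon+H(\epsilon)\delta).$$
The output is $F(v_{L-1})$. Summing over the $L$ levels and taking the context $y=0$ proves the first part.

For the second part, let a block hold a list of at most $B=6LH(\delta)$ weighted items, whose weighted sum is its value. A level-$0$ block holds its own item. To combine two blocks, concatenate their lists and apply Lemma 1 to $d^*$ until at most $B$ entries remain. Since $(7/8)^6<1/2$, this takes at most six rounds, and it moves the value by at most $6\delta$ in $d^*$. The same analysis applies with $6\delta$ in place of $\delta$. □

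To obtain error $\alpha$ from either summary, choose
$$\epsilon=\frac{\alpha}{24L^2},\qquad\delta=\frac{\alpha}{144\,L\,H(\epsilon)}. \tag{2}$$
If $H(\eta)\le\mathrm{poly}(1/\eta,\log n,L)$ for all $\eta$, then $1/\delta$ and $H(\delta)$ are both bounded by $\mathrm{poly}(1/\alpha,\log n,L)$. Together with (1), this shows that **$F$ has an efficient deterministic streaming algorithm, or mergeable summary, if and only if it has an efficient deterministic one-way protocol.**

## 3 Additive Error

In this section $F$ is an order-invariant aggregate with values in $[0,1]$. We regard $\bar F$ as a function on the monoid of distributions over multisets of a common size. A random context is a mixture of fixed ones, so it suffices to consider fixed contexts $y$ when bounding distances for $\bar F$.

By Theorem 1, we only need a two-party protocol for $\bar F$. The next two lemmas use the sampling argument of Babai and Kimmel [2]. In both, sampling serves only to prove that a good message exists.

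**Lemma 4.** *If $h=H_F(\delta)$ with $\delta>0$, then $H_{\bar F}(6\delta)\le h\lceil h/\delta^2\rceil$.*

*Proof.* Fix an $(h,\delta)$-coloring for $F$, and let $r(x)$ be a fixed representative of the color of $x$. Replacing $x$ by $r(x)$ changes $F(x+y)$ by at most $\delta$. By order-invariance, so does replacing $y$ by $r(y)$.

Let $X$ have distribution $P$, and draw $K=\lceil h/\delta^2\rceil$ independent copies $x_1,\dots,x_K$. For a fixed $y$, Hoeffding's inequality shows that $\frac1K\sum_iF(x_i+y)$ is within $\delta$ of $E[F(X+y)]$, except with probability $2e^{-2h}$. Since $2^h\cdot2e^{-2h}<1$, some choice of the $x_i$ works for all representatives $y$ of admissible size. For this choice and every context $y$,
$$\Big|E[F(X+y)]-\frac1K\sum_iF\big(r(x_i)+r(y)\big)\Big|\le3\delta .$$
Color $P$ by the colors of $x_1,\dots,x_K$. Two distributions of the same color have the same size and are at distance at most $6\delta$. □

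**Lemma 5.** *Suppose $F$ has a private-coin mergeable summary with $s$ bits and error at most $\epsilon<1$ with probability $2/3$. Then $H_F(3\epsilon)=O(s^2+s\log(1/\epsilon)+L)$.*

*Proof.* For each multiset $x$, fix an order of merges and let $\mu_x$ be the distribution of its summary. For $0\le i\le1/\epsilon$, put $I_i=[(i-1)\epsilon,(i+2)\epsilon]$. Let $q(a,b,i)$ be the probability that merging summaries $a$ and $b$ gives an answer in $I_i$.

By Hoeffding's inequality and a union bound, there is a list of $O(s+\log(1/\epsilon))$ summaries $a$ on which the average of $q(a,b,i)$ is within $1/10$ of its mean under $\mu_x$, for all $b$ and $i$. Color $x$ by its size and this list.

Suppose $x$ and $x'$ have the same color and $F(x+y)\in[i\epsilon,(i+1)\epsilon]$. The answer for $x+y$ lies in $I_i$ with probability at least $2/3$. The summary of $y$ is independent of those of $x$ and $x'$, so the answer for $x'+y$ lies in $I_i$ with probability at least $2/3-1/5>1/3$. Therefore $F(x'+y)$ is within $\epsilon$ of $I_i$, and so within $3\epsilon$ of $F(x+y)$. □

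**Theorem 2.** *For order-invariant aggregates $F$ with values in $[0,1]$, the following are equivalent.*

- *(a) $F$ has an efficient deterministic one-way protocol.*
- *(b) $F$ has an efficient deterministic streaming algorithm.*
- *(c) $F$ has an efficient deterministic mergeable summary.*
- *(d) $F$ has an efficient private-coin mergeable summary.*
- *(e) $\bar F$ has an efficient deterministic algorithm on probabilistic streams.*

*When they hold, the algorithm in (e) can be chosen to be mergeable and to accept batch streams.*

*Proof.* Section 2 shows that (a), (b) and (c) are equivalent. Clearly (c) implies (d), and Lemma 5 shows that (d) implies (a).

Given (a), inequality (1) and Lemma 4 bound $H_{\bar F}(\eta)$ by $\mathrm{poly}(1/\eta,\log n,L)$. Theorem 1 with the parameters (2) then gives a mergeable summary for batch streams, and hence (e). Finally, (e) implies (b), because ordinary streams are a special case of probabilistic streams. □

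For example, suppose $F$ can be computed exactly with $s$ bits. Then $H_{\bar F}(\eta)=O((s+L)^2\eta^{-2})$, and (2) gives error $\alpha$ for $\bar F$ with
$$O\big((s+L)^6L^{12}\alpha^{-6}\big)\text{ bits.}$$
This covers the probability of any event determined by a few exact counters. It also covers the probability that a probabilistic graph has a vertex cover of size $k$, using the $\mathrm{poly}(k,\log n)$-space algorithm of [8].

**Working Space:** Suppose $F$ is given by a uniform efficient deterministic algorithm $A$, and each item has at most $l$ outcomes in $U$ with $b$-bit probabilities. Then the reduction can be run uniformly, in total space $\mathrm{poly}(1/\alpha,\log n,L,l,b)$. We use the second summary of Theorem 1, with the upper bounds on $H$ that follow from the space bound of $A$.

We can approximate $\bar F$ on a weighted list of items plus a multiset $y$ with few distinct elements. Enumerate how often each outcome of each listed item occurs, run $A$ on the resulting multiset, and weight its answer by the corresponding product of multinomial probabilities. This product has $O(m)$ factors, so floating-point numbers of polynomial length suffice.

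By Lemma 2, every context is within distance $6\delta$ of one with at most $6H_F(\delta/L)$ distinct elements. Trying all such contexts, and all multiples $2^k$, estimates $d^*$ between two weighted lists to within $O(\delta)$.

To carry out Lemma 1, try all pairs $J,J'$ with $|z_J|=|z_{J'}|$ and $|J\setminus J'|\ge t/8$, and accept one whose estimated distance is $O(\delta)$. The lemma guarantees that such a pair exists, and only the constants in the error change. The running time may be exponential in the space used.

## 4 Relative Error

Now let $F$ take values in $[1,W]$, with $\log W$ polylogarithmic in $n$ and $m$. Relative error is harder, because rare outcomes can dominate the expectation. The following parameter counts how many different outcomes can each dominate in some context. It resembles non-redundancy in the sparsification of constraint satisfaction problems [7].

**Definition 4.** *A dominant diagonal of order $r$ consists of multisets $x_1,\dots,x_r$ of a common size $k$ and multisets $y_1,\dots,y_r$ of size at most $m-k$, such that for every $i$,*
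$$F(x_i+y_i)\ge2\sum_{j\ne i}F(x_j+y_i).$$
*Let $\Delta=\Delta(F)$ be the largest order of a dominant diagonal.*

For a distribution $P$ over multisets of size $k$, write $G(y)=E_{X\sim P}[F(X+y)]$. Following Langberg and Schulman [16], define the sensitivities and their total by
$$\sigma(x)=\max_{|y|\le m-k}\frac{F(x+y)}{G(y)},\qquad T=\sum_xP(x)\sigma(x).$$
Both lie in $[1/W,W]$, and $P(x)\sigma(x)\le1$ for all $x$.

**Lemma 6.** *For every $P$, we have $T\le32\,\Delta\log_2(2W)$.*

*Proof.* The sensitivities fall into at most $2\log_2(2W)$ ranges $[2^a,2^{a+1})$. Choose a range whose set $C$ of outcomes contributes at least $T/(2\log_2(2W))$ to $T$. Select each $x\in C$ independently with probability $P(x)\sigma(x)/8$.

Let $y_x$ attain the maximum in $\sigma(x)$. Let $S_x$ be the sum of $F(x'+y_x)$ over the selected $x'\ne x$. Then
$$E[S_x]\le\frac{2^{a+1}}8G(y_x)\le\frac{\sigma(x)G(y_x)}4=\frac{F(x+y_x)}4 .$$
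By Markov's inequality, $S_x\le F(x+y_x)/2$ with probability at least $1/2$. This event is independent of whether $x$ is selected.

The selected $x$ for which it occurs, together with their contexts $y_x$, form a dominant diagonal. Its expected order is at least $\sum_{x\in C}P(x)\sigma(x)/16\ge T/(32\log_2(2W))$. □

**Lemma 7.** *If $0<\delta<1$ and $h=H_{\ln F}(\delta)$, then*
$$H_{\ln\bar F}(8\delta)=O\Big(\frac{\Delta h\log(2W)}{\delta^2}\Big(h+\log\frac{\log(2W)}\delta\Big)\Big).$$

*Proof.* Let $r(\cdot)$ give the representatives of an $(h,\delta)$-coloring for $\ln F$, and fix $P$. Draw $x$ with probability $P(x)\sigma(x)/T$, and give it the weight $w=T/\sigma(x)\in[W^{-2},W^2]$. For each $y$, the variable $wF(x+y)$ has mean $G(y)$ and lies in $[0,TG(y)]$.

By Lemma 6 and the Chernoff bound, there is a number $K=O(\Delta h\delta^{-2}\log(2W))$, independent of $P$, for which some $K$ draws $(x_i,w_i)$ estimate $G(y)$ within a factor $e^{\pm\delta}$ for every representative $y$ of admissible size. Round each $w_i$ to a power $\hat w_i$ of $e^\delta$. Then for every context $y$,
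$$G(y)=e^{\pm4\delta}\cdot\frac1K\sum_i\hat w_iF\big(r(x_i)+r(y)\big).$$
The four factors $e^{\pm\delta}$ come from replacing $y$, sampling, replacing the $x_i$, and rounding. Color $P$ by the colors of the $x_i$ and the rounded weights, each of which has $O(\delta^{-1}\log(2W))$ possible values. □

**Theorem 3.** *The expectation $\bar F$ has an efficient deterministic relative-error algorithm on batch streams if and only if $F$ has one on ordinary streams and $\Delta(F)$ is polylogarithmic. Moreover, when $\Delta\ge2$, even a randomized algorithm needs $\Omega(\Delta)$ bits to achieve relative error $1/4$ with probability $2/3$ on batch streams.*

*Proof.* Sufficiency follows from (1), Lemma 7 and Theorem 1. An algorithm for $\bar F$ is also one for $F$, so it remains to prove the lower bound.

Take a dominant diagonal of order $\Delta$. Alice has $\lfloor\Delta/2\rfloor$ bits and uses bit $i$ to choose one of $x_{2i-1}$ and $x_{2i}$. Her item is the uniform distribution on the chosen multisets. To learn bit $i$, Bob appends $y_{2i}$.

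Put $D=F(x_{2i}+y_{2i})$. Then $\lfloor\Delta/2\rfloor\bar F$ is at least $D$ if Alice chose $x_{2i}$, and at most $D/2$ otherwise. Relative error $1/4$ distinguishes these cases. The randomized one-way complexity of retrieving one of $N$ bits is $\Omega(N)$ [15], which gives the bound. □

For streams whose items have single elements as outcomes, the condition on $\Delta$ remains sufficient. The exact criterion there is the existence of an efficient deterministic one-way protocol for $\ln\bar F$, by Theorem 1 applied to the monoid that those items generate.

**Monotone Subadditive Aggregates:** If $F(x)\le F(x+y)\le F(x)+F(y)$ for all $x$ and $y$, then $\Delta\le2$. Indeed, choose $i$ minimizing $F(x_i)$. For every $j\ne i$,
$$F(x_i+y_i)\le F(x_j)+F(y_i)\le2F(x_j+y_i),$$
which rules out a dominant diagonal of order three or more.

**Collisions:** The obstruction occurs even for items with two outcomes. Let $F=1+3n$ if the non-null elements are exactly two equal elements, and let $F=1$ otherwise. This is computable exactly in $O(\log n)$ bits. For each $j$ in her set, Alice supplies an item that equals $j$ with probability $1/n$ and $\bot$ otherwise. Bob appends $i$. Then $\bar F\ge1+3/e>2$ if $i$ is in Alice's set, and $\bar F=1$ if not. So relative error $1/4$ needs $\Omega(n)$ bits when $m\ge n$.

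## 5 Other Settings

In this section we show that the hypotheses of Theorems 1 and 2 are needed.

**A Single Accuracy:** Theorem 1 uses a protocol at accuracy $\delta\ll1/H(\epsilon)$. The next theorem shows that passing from two parties to a stream can inflate the error by a factor $\Omega(H(\epsilon)/L)$, even if we allow far more space.

**Theorem 4.** *Let $R\ge1$, let $K\ge2$ be even, and put $m=RK/2+1$. There is an order-invariant $F$ with values in $[0,1]$ and $H_F(1/R)=O(RL)$, for which deterministic streaming with error below $1/2$ needs at least $K-\log_2(K+1)$ bits.*

*Proof.* The universe consists of the non-root nodes of the complete $K$-ary tree of depth $R+1$. Call a multiset *consistent* if the parents of its elements lie on one root-to-leaf path. Its *spine* is the path from the root to the deepest of these parents; the empty multiset has the root as its spine. For consistent $x$, let $F(x)$ be $1/R$ times the number of spine nodes that occur in $x$. Otherwise let $F(x)=0$.

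Color $x$ by its size, its consistency and, if it is consistent, its spine and the set of spine nodes occurring in it. This takes $O(RL)$ bits. If $x$ and $x'$ have the same color, then $x+y$ and $x'+y$ are either both inconsistent or have the same spine. Suppose the spine of $x$ ends at depth $j$. Neither $x$ nor $x'$ has an element deeper than $j+1$, so they can disagree about only one node of the new spine, the one at depth $j+1$. Hence $d(x,x')\le1/R$.

Now suppose an algorithm has fewer than $\binom K{K/2}$ states. We build two streams that lead to the same state, starting with $v_0$ equal to the root. At stage $j=1,\dots,R$, two different sets of $K/2$ children of $v_{j-1}$ lead from the current common state to the same next state. Append one set to each stream, and let $v_j$ belong to the first set but not the second. Finally, append a child of $v_R$ to both streams.

The algorithm gives the same answer on the two streams, but $F=1$ on the first and $F=0$ on the second. The bound follows from $\binom K{K/2}\ge2^K/(K+1)$. □

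**Order-Dependent Aggregates:** Let $F$ indicate whether the first non-null element occurs again. This needs $O(\log n)$ bits on ordinary streams. Given $A=\{a_1,\dots,a_k\}$, let the $j$th item equal $a_j$ with probability $1/(k-j+1)$ and $\bot$ otherwise. The first non-null element is then uniform on $A$, and appending the elements of a set $B$ gives expectation $|A\cap B|/k$.

There are $2^{\Omega(n)}$ sets of size $k=\lfloor n/4\rfloor$ with pairwise intersections at most $k/2$. A deterministic algorithm with error below $1/4$ must reach a different state on each, so it needs $\Omega(n)$ bits.

**Randomized Protocols:** Theorem 1 has no analogue for randomized one-way protocols. Approximating the third frequency moment takes $n^{\Omega(1)}$ streaming space [4], but it has an efficient protocol.

Alice sends $\sum_ix_i^3$ and $\mathrm{poly}(1/\epsilon)$ pairs $(i,x_i)$, with $i$ sampled in proportion to $x_i^3$. Bob needs the cross term $3\sum_i(x_i^2y_i+x_iy_i^2)$. Coordinates with $y_i>x_i/\epsilon$ contribute at most $6\epsilon\sum_iy_i^3$. Every other coordinate contributes at most $6\epsilon^{-2}x_i^3$, so the samples estimate their total to within $\epsilon\sum_ix_i^3$.

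## 6 Concluding Remarks

For deterministic approximation schemes for order-invariant functions, the ability to compress data once implies the ability to compress it repeatedly. This answers the question of McGregor and Muthukrishnan for additive error, and for deterministic relative error on batch streams. It also shows that, when no efficient deterministic streaming algorithm exists, a two-party argument can always prove it.

Several questions remain. We do not know whether a small value of $\Delta(F)$ suffices for relative error when $F$ has only a randomized algorithm. The polynomial overhead is large, which limits the results to aggregates with small summaries; in particular, they do not preserve near-linear space for graph streams. Finally, the reduction saves space but not time, and it would be useful to know when the step in Lemma 1 can be performed quickly.
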